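# A One-Pass Proof of Efficient Nash Computation in Games with Bounded Influence

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof of the theorem of Kearns and Mansour that pure approximate Nash equilibria of bounded-influence summarization games can be computed in polynomial time. The players take turns responding to a slowly rising clock, and we output the joint play whose summarization value is nearest the clock. The analysis needs no auxiliary game and no case distinction, and it lowers the approximation error from $3\tau\rho+\epsilon$ to $2\tau\rho+\epsilon$.

## 1 INTRODUCTION

In a *summarization game*, the payoff to each of $n$ players depends on his own action and on one number $\mathcal S(\vec x)\in[0,1]$ determined by the joint play $\vec x$. The function $\mathcal S$ need not be linear, monotone or symmetric. Kearns and Mansour [2002, Theorem 1] proved that if no player can move $\mathcal S$ by more than $\tau$, and the payoffs have derivatives bounded by $\rho$, then a pure $O(\epsilon+\tau\rho)$-Nash equilibrium can be found in time polynomial in $n$, $1/\epsilon$ and $\rho$. That theorem is our subject. We do not treat their separate results on learning in linear games.

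The natural approach is to announce a value $z$, let everyone respond to it, and look for a $z$ that the responses reproduce. The difficulty is that a tiny change in $z$ may cause many players to switch at once, so that $\mathcal S$ jumps far across $z$. The earlier proofs locate such a jump and repair it in a second stage.

We prevent the jump from occurring. The announced value is a clock that rises from 0 to 1 in tiny ticks, and *only one player responds at each tick*, in cyclic order. Then $\mathcal S$ moves by at most $\tau$ per tick, so at some moment it is close to the clock. The clock barely moves during a full cycle of turns, so at that moment every player is responding to nearly the true value of $\mathcal S$.

## 2 RELATED WORK

The closest work is the original proof of Kearns and Mansour [2002]. It replaces the payoffs by step functions and studies the map $\mathcal V$ that sends a value to the summarization of the responses to it. Two kinds of crossing of the diagonal by $\mathcal V$ are analyzed separately, and the second requires a walk between two joint plays, one bit at a time. The resulting equilibrium is then transferred back to the original game. The argument occupies six lemmas and gives error $3\tau\rho+\epsilon$. Three of our ingredients come from it: apparent best responses, the search for a crossing, and changing one bit at a time. Our contribution is to let the announced value advance *during* the walk. A single sequence then replaces the map $\mathcal V$, both crossing cases, and the repair stage.

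Cummings et al. [2015] give a differentially private version of the algorithm. They compare apparent and true best responses directly from the Lipschitz condition, and the chain of inequalities in our Lemma 2 combines two of their lemmas. Their algorithm keeps the two stages: a grid search for an approximate fixed point of $\mathcal V$, followed by a walk if that search fails. One-at-a-time updating also appears in Babichenko [2018], who proves fast convergence of a best-reply dynamic in small-influence aggregative games. In that dynamic the players reply to the actual play, whereas ours reply to a clock that ignores it.

A related literature obtains pure approximate equilibria from fixed-point theorems and purification. It covers anonymous games (Daskalakis and Papadimitriou [2007], Azrieli and Shmaya [2013]) and games with an additive aggregate (Liu et al. [2023]). Those results use structure that a general $\mathcal S$ lacks. The theorem of Azrieli and Shmaya for arbitrary Lipschitz games does apply here, but it is an existence result and loses a factor of order $\sqrt{n\log n}$ in the error. Our proof uses none of these results.

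## 3 DEFINITIONS AND NOTATION

Each player $i\in\{1,\dots,n\}$ chooses an action $x_i\in\{0,1\}$. We write $\vec x[i:b]$ for the joint play $\vec x$ with its $i$th action replaced by $b$. A summarization game consists of a function $\mathcal S:\{0,1\}^n\to[0,1]$ and payoff functions $\mathcal F^i_0,\mathcal F^i_1:[0,1]\to[0,1]$ for each player. Under $\vec x$, player $i$ receives $\mathcal F^i_{x_i}(\mathcal S(\vec x))$.

We call the game a *$(\tau,\rho)$-summarization game* if, for all $i$, $b$, $\vec x$ and $z,z'\in[0,1]$,

$$|\mathcal S(\vec x[i:b])-\mathcal S(\vec x)|\le\tau \qquad\text{and}\qquad |\mathcal F^i_b(z)-\mathcal F^i_b(z')|\le\rho|z-z'|.$$

By the mean value theorem, the second condition holds whenever the derivatives are bounded by $\rho$, which is the hypothesis of Kearns and Mansour. As in their model, an evaluation of $\mathcal S$ or of a payoff function costs unit time. So does an arithmetic operation.

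A joint play $\vec x$ is a *pure $\gamma$-Nash equilibrium* if, for all $i$ and $b$,

$$\mathcal F^i_b(\mathcal S(\vec x[i:b]))\le \mathcal F^i_{x_i}(\mathcal S(\vec x))+\gamma .$$

Mixed deviations then gain at most $\gamma$ as well, since their payoffs are averages of the payoffs of pure ones.

Finally, the *apparent best response* $a_i(z)$ of player $i$ to a value $z\in[0,1]$ is the action $b$ that maximizes $\mathcal F^i_b(z)$, with ties broken toward 0.

## 4 COMPUTING EQUILIBRIA

Our main result is the following form of the Kearns–Mansour theorem.

**Theorem 1** *Given $\epsilon>0$ and any $(\tau,\rho)$-summarization game with $n$ players, algorithm **ClockNash** returns a pure $(2\tau\rho+\epsilon)$-Nash equilibrium in time $O(n+n\rho/\epsilon)$.*

The algorithm does not need to know $\tau$. Note that a term of order $\tau\rho$ is unavoidable for pure equilibria. For $\tau,\rho\in(0,1]$, take two players, and let $\mathcal S$ equal $\tau$ if their actions differ and 0 otherwise. Let $\mathcal F^1_b(z)=\rho z$ and $\mathcal F^2_b(z)=\rho(1-z)$ for both actions $b$. In every joint play, one of the two players gains $\tau\rho$ by switching.

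The proof concerns one sequence of joint plays $\vec x^{\,0},\dots,\vec x^{\,N}$, where $N=\lfloor 2\rho n/\epsilon\rfloor+1$. At time $t$ the *clock* reads $t/N$. At time 0, every player $i$ adopts the action $a_i(0)$. At each time $t=1,\dots,N$, the one player $i$ with $i\equiv t \pmod n$ responds to the clock:

$$\vec x^{\,t}=\vec x^{\,t-1}[\,i:a_i(t/N)\,].$$

We define the *gap* at time $t$ to be

$$\Delta_t=\mathcal S(\vec x^{\,t})-t/N .$$

The algorithm outputs the joint play whose gap is smallest in absolute value. We first show that a small gap gives an approximate equilibrium.

**Lemma 2** *For every $t$, the joint play $\vec x^{\,t}$ is a pure $\rho(2d+\tau)$-Nash equilibrium, where $d=|\Delta_t|+(n-1)/N$.*

**Proof:** Write $\vec x=\vec x^{\,t}$, and fix a player $i$ and an action $b$. Player $i$ last responded to the clock at most $n-1$ ticks ago, counting time 0 as a response. Hence $x_i=a_i(z)$ for a clock reading $z$ with $|\mathcal S(\vec x)-z|\le d$. Bounded influence then gives $|\mathcal S(\vec x[i:b])-z|\le d+\tau$. Therefore

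$$\begin{aligned}
\mathcal F^i_b(\mathcal S(\vec x[i:b]))
&\le \mathcal F^i_b(z)+\rho(d+\tau)\\
&\le \mathcal F^i_{x_i}(z)+\rho(d+\tau)\\
&\le \mathcal F^i_{x_i}(\mathcal S(\vec x))+\rho(2d+\tau).
\end{aligned}$$

The middle inequality holds because $x_i=a_i(z)$, and the other two are the Lipschitz condition. □

Next we show that the gap must become small.

**Lemma 3** *For some $t$ we have $2|\Delta_t|\le\tau+1/N$.*

**Proof:** Since $\mathcal S$ takes values in $[0,1]$, we have $\Delta_0\ge0\ge\Delta_N$. Thus $\Delta_{t-1}\ge 0\ge\Delta_t$ for some $t\ge1$. At most one action changes at time $t$, so

$$|\Delta_{t-1}|+|\Delta_t|=\Delta_{t-1}-\Delta_t=\mathcal S(\vec x^{\,t-1})-\mathcal S(\vec x^{\,t})+1/N\le\tau+1/N .$$

The smaller of the two terms on the left is at most half of this bound. □

By Lemmas 2 and 3, no player can gain more than

$$2\tau\rho+\rho(2n-1)/N\le 2\tau\rho+\epsilon$$

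by deviating from the output. Forming $\vec x^{\,0}$ takes time $O(n)$, and each of the $N$ ticks takes constant time. This proves Theorem 1. The algorithm is summarized in Figure 1.

---

**Algorithm ClockNash**

**Inputs:** A $(\tau,\rho)$-summarization game with $n$ players, and $\epsilon>0$.

**Output:** A pure $(2\tau\rho+\epsilon)$-Nash equilibrium.

1. Set $N\leftarrow\lfloor 2\rho n/\epsilon\rfloor+1$, $\ \vec x\leftarrow(a_1(0),\dots,a_n(0))$, and $\Delta_0\leftarrow\mathcal S(\vec x)$.
2. For $t=1,\dots,N$: take the player $i\equiv t\pmod n$, set $x_i\leftarrow a_i(t/N)$, and record $\Delta_t\leftarrow\mathcal S(\vec x)-t/N$.
3. Choose $t$ minimizing $|\Delta_t|$. Replay the process up to time $t$, and output $\vec x$.

---

Figure 1: Algorithm **ClockNash**.

## 5 EXTENSIONS

The sequence $\vec x^{\,t}$ is defined without reference to $\mathcal S$, and any of its terms can be written down directly. This lets us replace the scan by a binary search.

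**Theorem 4** *A pure $(2\tau\rho+\epsilon)$-Nash equilibrium of a $(\tau,\rho)$-summarization game can be computed in time $O(n\log(2+n\rho/\epsilon))$.*

**Proof:** As of time $t$, the latest response of player $i$ occurred at time

$$t_i=\max\{0,\ t-((t-i)\bmod n)\},$$

and $x^t_i=a_i(t_i/N)$. So any one $\vec x^{\,t}$ and its gap can be computed in time $O(n)$.

Start from $\ell=0$ and $r=N$, and bisect while maintaining $\Delta_\ell\ge0\ge\Delta_r$. After at most $\lceil\log_2N\rceil$ steps we have $r=\ell+1$. The calculation in Lemma 3 applies to any such consecutive pair, so the smaller of $|\Delta_\ell|$ and $|\Delta_r|$ is at most $(\tau+1/N)/2$. Output the corresponding joint play. Lemma 2 bounds its error exactly as in Theorem 1. □

Neither proof uses the fact that there are only two actions. Suppose that each player has $k$ actions, and that $\tau$ bounds the effect on $\mathcal S$ of any one player's change of action. Let $a_i(z)$ maximize over all $k$ actions. Then Theorems 1 and 4 hold with the same error and with running times multiplied by $k$.
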